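\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Be}{\operatorname{Beta}}

\begin{document}

\title[Best constants and optimisers for a geometric inequality]{Best constants and optimisers for Chen's geometric inequality with unequal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inequality of Chen bounds the product of the $L^{p_j}$ norms of $k+1$ functions on $\R^n$ by the supremum of their product times the $\gamma$-th power of the volume of a $k$-simplex. Chen found the best constant for equal exponents when $k=1$ or $k=n$. For $k=1$ we find it for all exponents. For $2\le k\le n$ we find it whenever all $\gamma p_j\le 2n$, and we show that this is exactly the range in which $(1+|x|^2)^{-\gamma/2}$ is extremal. For all $k$ and all admissible exponents we prove that optimisers exist and are unique up to symmetries, and we determine the best constant within a factor $e^{\gamma/(2n)}$. We also solve Chen's problem on the best constant in hyperbolic space.
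\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Littlewood--Sobolev inequality and its reversed form compare $\|f\|_p\|g\|_q$ with the integral of $f(x)g(y)$ against a power of $|x-y|$. Building on work of Gressman \cite{Gr}, Chen \cite{C1} proved a version with a supremum in place of the integral: for $0<p,q<\infty$ and functions on $\R^n$,
\begin{equation}\label{bil}
\|f\|_p\|g\|_q\le C\sup_{x,y}f(x)g(y)|x-y|^{\frac np+\frac nq}.
\end{equation}
More generally, let $1\le k\le n$ and let $\det(y_1,\dots,y_{k+1})$ be $k!$ times the $k$-dimensional volume of the simplex with vertices $y_j\in\R^n$. For Lebesgue measure, \cite[Theorem 3.1]{C1} gives
\begin{equation}\label{main}
\prod_{j=1}^{k+1}\|f_j\|_{p_j}\le C\sup_{y_j}\prod_{j=1}^{k+1}f_j(y_j)\,\det(y_1,\dots,y_{k+1})^\gamma
\end{equation}
whenever $0<p_j<\infty$ and
\begin{equation}\label{adm}
\gamma=\frac nk\sum_{j=1}^{k+1}\frac1{p_j},\qquad \gamma p_j>n\quad\text{for all }j.
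\end{equation}
We call such exponents \emph{admissible}. From now on $C$ denotes the best constant in \eqref{main}.

When all the $f_j$ equal $h(x)=(1+|x|^2)^{-\gamma/2}$, the supremum in \eqref{main} is $1$ (see Lemma \ref{simplex}). Together with scaling, this shows that \eqref{adm} is necessary, and that
\begin{equation}\label{C0}
C\ge C_0:=\prod_{j=1}^{k+1}\|h\|_{p_j}
=\prod_{j=1}^{k+1}\left(\pi^{n/2}\,\frac{\Gamma\big(\frac{\gamma p_j-n}2\big)}{\Gamma\big(\frac{\gamma p_j}2\big)}\right)^{1/p_j}.
\end{equation}
Theorems 4.1 and 4.6 of \cite{C1} state that $C=C_0$ if all the $p_j$ are equal and $k=1$ or $k=n$. They are proved by competing symmetries, using a conformal or projective invariance which is special to these two cases. This leaves three questions.

\medskip\noindent{\bf Question 1.} What is the best constant in \eqref{bil} when $p\ne q$?

In Theorem \ref{Tbil} we show that, with $\theta=q/(p+q)$ and $B$ the beta function,
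\[
C=\theta^{1/p}(1-\theta)^{1/q}\Big(|\mathbb S^{n-1}|\,B\big(n\theta,n(1-\theta)\big)\Big)^{\frac1p+\frac1q}.
\]
It is attained by $f=(1+|x|^{1+p/q})^{-n/p}$ and $g=(1+|x|^{1+q/p})^{-n/q}$. So $h$ stops being extremal as soon as $p\neq q$.

\medskip\noindent{\bf Question 2.} What is the best constant in \eqref{main} when $k\ge2$?

Here $h$ remains extremal far from the diagonal. Our main result, Theorem \ref{Tmult}, is that
\[
C=C_0\quad\text{if and only if}\quad \gamma p_j\le 2n\ \text{ for all }j.
\]
For example, if $n=k=2$, $\gamma=1$, $\sum 1/p_j=1$ and $2<p_j\le4$, then $C=\prod_j(2\pi/(p_j-2))^{1/p_j}$. For fixed $\gamma$ the admissible vectors $(1/p_j)$ form a simplex, and the condition holds on a proportion $1-(k+1)2^{-k}$ of it. In the remaining corners we do not have a closed formula. There Theorem \ref{Trad} characterises the radial optimisers, and Theorem \ref{Tbound} gives $C_0<C\le e^{\gamma/(2n)}C_0$.

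\medskip\noindent{\bf Question 3.} Do optimisers always exist, and how many are there?

Theorem \ref{Topt} shows that for every $k$ and all admissible exponents there is exactly one optimiser, up to the obvious symmetries. In particular this describes all optimisers in \cite[Theorem 4.1]{C1}, which was left open there. It also settles the hyperbolic problem posed at the end of \cite{C1}; see Corollary \ref{hyp}. For $k=n$ and equal exponents, the description of the optimisers also follows, through Lemma \ref{convex}, from a recent result of Galicer, Merzbacher and Pinasco \cite[Lemma 3.4]{GMP} on determinants of vectors drawn from convex bodies.

\medskip
Section 2 reduces \eqref{main} to a problem on the line. The symmetrisation step goes back to Macbeath \cite{Ma}, and to \cite{C1,C2} for $k=1$ and $k=n$. Symmetrisation and the Pr\'ekopa--Leindler inequality in logarithmic variables are familiar tools for Blaschke--Santal\'o inequalities \cite{FM,KLR}, as is multimarginal transport \cite{KW}. The outcome here is a criterion: a radial tuple is extremal exactly when $k+1$ associated distributions on $[0,1]$ have a suitable coupling with sum $1$. Section 3 answers Question 3. Section 4 constructs the couplings which answer Questions 1 and 2. The key step is Lemma \ref{beta} on beta distributions, which uses a theorem of B.~Wang and R.~Wang \cite{WW}.

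The functions $f_j$ are nonnegative and measurable, and the suprema in \eqref{bil} and \eqref{main} are essential suprema. An \emph{optimiser} is a tuple of nonzero $f_j\in L^{p_j}$ giving equality in \eqref{main}. We write $[v_1,\dots,v_d]$ for the signed determinant of $d$ vectors in $\R^d$, and $u\sim v$ if $u/v$ lies between two positive constants. Finally we put
\[
N=k+1,\qquad m=\frac n2,\qquad \kappa_j=\frac{\gamma p_j}2,\qquad a_j=1-\frac m{\kappa_j}.
\]
Then \eqref{adm} says that $a_j>0$ and $\sum_ja_j=1$, while $\gamma p_j\le2n$ means $a_j\le\frac12$.

\section{Radial forms of geometric inequalities}

Let $\Delta=\{t\in[0,1]^N:\sum t_j=1\}$ and $H(t)=-t\log t-(1-t)\log(1-t)$. Let $\cV$ be the class of convex $\phi:\R\to\R$ such that $\phi(x)-x_+$ is bounded. The slopes of such a function lie in $[0,1]$, and its Legendre transform $\phi^*(t)=\sup_x(tx-\phi(x))$ is finite and continuous on $[0,1]$. Put
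\[
Z_j(\phi)=\int_\R e^{-\kappa_j(\phi(x)-a_jx)}\,dx,
\]
and let $\mu_j(\phi)$ be the law of $\phi'(X)$, where $X$ has density $e^{-\kappa_j(\phi(x)-a_jx)}/Z_j(\phi)$.

We call $\varphi=(\varphi_1,\dots,\varphi_N)\in\cV^N$ \emph{feasible} if
\begin{equation}\label{feas}
\sum_j\big(\varphi_j^*(t_j)+H(t_j)\big)\le0\qquad\text{for all }t\in\Delta,
\end{equation}
and we write $\Sigma_\varphi$ for the set of $t\in\Delta$ giving equality. To $\varphi$ we attach the radial functions
\begin{equation}\label{Fphi}
F_j(y)=F_j(|y|)=|y|\exp\big(\tfrac12\varphi_j(-2\log|y|)\big).
\end{equation}
With $\omega=|\mathbb S^{n-1}|/2$, polar coordinates give
\begin{equation}\label{J}
\cJ(\varphi):=\sum_j\frac1{\kappa_j}\log\big(\omega Z_j(\varphi_j)\big)=\frac2\gamma\log\prod_j\|F_j^{-\gamma}\|_{p_j}.
\end{equation}

\begin{theorem}\label{Trad}
Let $1\le k\le n$ and let the exponents be admissible.

(a) $\cJ$ attains its maximum over feasible tuples, and the maximum is $\frac2\gamma\log C$. For each maximiser, $(F_j^{-\gamma})_j$ is an optimiser.

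(b) A feasible $\varphi$ is a maximiser if and only if there is a random vector $T$ with values in $\Sigma_\varphi$ such that $T_j$ has law $\mu_j(\varphi_j)$ for each $j$.

(c) If $\varphi$ is a maximiser, then $\prod_jF_j(y_j)=\det(y_1,\dots,y_N)$ for some nonzero $y_1,\dots,y_N$. Every other maximiser has the form $(\varphi_j(\cdot-b)+c_j)_j$ with $b,c_j\in\R$.
\end{theorem}

We prepare the proof with four lemmas. For $z_j=(y_j,\tau_j)\in\R^n\times\R$ define
\[
\Lambda(z_1,\dots,z_N)=\sum_j(-1)^{j-1}\tau_j\bigwedge_{i\ne j}y_i\ \in\ {\textstyle\bigwedge^k}\R^n.
\]
This map is multilinear, and $|\Lambda|=\det(y_1,\dots,y_N)$ when all $\tau_j=1$. Call origin-symmetric convex bodies $K_1,\dots,K_N\subset\R^{n+1}$ \emph{compatible} if $|\Lambda|\le1$ on $\prod_jK_j$. Put $F_K(y)=\|(y,1)\|_K$. Then $F_K$ is convex, $F_K\sim1+|y|$, and $F_K$ determines $K$. For compatible bodies the functions $F_j=F_{K_j}$ satisfy
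\begin{equation}\label{cons}
\det(y_1,\dots,y_N)\le\prod_jF_j(y_j)\qquad\text{for all }y_1,\dots,y_N.
\end{equation}

\begin{lemma}\label{convex}
Suppose that the $f_j\in L^{p_j}$ are nonzero and the supremum in \eqref{main} is at most $1$. Then there are compatible bodies with $f_j\le F_{K_j}^{-\gamma}$ almost everywhere.
\end{lemma}

\begin{proof}
Set $f_j=0$ on the null set where it is not approximately continuous. Then $\prod f_j(y_j)\det(y_1,\dots,y_N)^\gamma\le1$ everywhere. Let $K_j$ be the closed convex hull of the points $\pm f_j(y)^{1/\gamma}(y,1)$. By multilinearity $|\Lambda|\le1$ on $\prod K_j$. Each $K_j$ contains a ball about $0$, since $\{f_j>0\}$ has positive measure. For $z\ne0$ the map $\Lambda(z,\cdot,\dots,\cdot)$ is not zero, so its maximum modulus over these balls is a norm in $z$. Hence $K_1$ is bounded, and likewise each $K_j$. The inequality $f_j\le F_{K_j}^{-\gamma}$ holds by construction.
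\end{proof}

For $F=F_K$ and $u>\min F$, let $r(u)$ be the radius of the ball with the same volume as $\{F\le u\}$. Put $F^\#(y)=\inf\{u>\min F:r(u)\ge|y|\}$. This radial function is equimeasurable with $F$, and $F^\#\sim1+|y|$.

\begin{lemma}\label{steiner}
Let $K_1,\dots,K_N$ be compatible. Their Steiner symmetrals $S_eK_j$ along a unit vector $e\in\R^n\times\{0\}$ are compatible, and $F_{S_eK_j}$ is equimeasurable with $F_{K_j}$. Moreover the functions $F_{K_j}^\#$ satisfy \eqref{cons}.
\end{lemma}

\begin{proof}
For $z_j'\perp e$ we have $\Lambda(z_1'+s_1e,\dots,z_N'+s_Ne)=A_0+\sum_js_jA_j$. Here $A_0=\Lambda(z_1',\dots,z_N')$, and $A_j$ is obtained from $A_0$ by putting $e$ in place of $z_j'$. The vector $e$ is a factor of $A_1,\dots,A_N$, so these are orthogonal to $A_0$.

Let the chord of $K_j$ over $z_j'$ have midpoint $z_j'+\zeta_je$ and half-length $w_j$. If $|s_j|\le w_j$, then $z_j'+(\zeta_j\pm s_j)e\in K_j$. Averaging $|\Lambda|^2$ over the two choices of a common sign gives
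\begin{equation}\label{par}
|A_0|^2+\Big|\sum_js_jA_j\Big|^2+\Big|\sum_j\zeta_jA_j\Big|^2\le1.
\end{equation}
Thus the $S_eK_j$ are compatible. The set $\{F_K\le u\}$ is the section of $uK$ at height $1$. So passing from $K$ to $S_eK$ symmetrises it, and preserves its volume.

Fix $u_j>\min F_{K_j}$ with corresponding radii $r_j$, and fix $0<\varepsilon<1$. Finitely many simultaneous symmetrisations make the first sublevel set contain the centred ball of radius $(1-\varepsilon)r_1$ \cite[\S10.3]{Sch}. Later symmetrisations preserve this inclusion, so we can treat the other indices in turn. Hence $\det(y_1,\dots,y_N)\le\prod u_j$ whenever $|y_j|\le(1-\varepsilon)r_j$. Let $\varepsilon\to0$ and take the infimum over the $u_j$.
\end{proof}

For $r_j>0$ let $D(r)=\max\{\det(y_1,\dots,y_N):|y_j|\le r_j\}$. The extremal simplices are orthocentric; compare \cite{Ge}. We need the following formula.

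\begin{lemma}\label{simplex}
We have $D(r)^2=\min_{\lambda>0}\lambda^{-1}\prod_j(\lambda+r_j^2)$. The minimum occurs at the unique $\lambda$ for which the numbers $t_j=\lambda/(\lambda+r_j^2)$ have sum $1$. The value $D(r)$ is attained by points $y_j\in\R^k$ with
\begin{equation}\label{ortho}
|y_j|=r_j,\qquad y_i\cdot y_j=-\lambda\quad(i\ne j),\qquad \sum_jt_jy_j=0.
\end{equation}
If $x_j=-2\log r_j$, then
\begin{equation}\label{entropy}
2\log D(r)+\sum_jx_j=\max_{s\in\Delta}\sum_j\big(s_jx_j+H(s_j)\big),
\end{equation}
and this maximum is attained only at $s=t$.
\end{lemma}

\begin{proof}
For any $\lambda>0$, Hadamard's inequality gives
\[
\lambda\det(y_1,\dots,y_N)^2\le\Big|\bigwedge_j(y_j,\sqrt\lambda)\Big|^2\le\prod_j(\lambda+|y_j|^2).
\]
Choose $\lambda$ with $\sum t_j=1$. There is an orthonormal basis of $\R^k\times\R$ of the form $(v_j,\sqrt{t_j})$. The points $y_j=\sqrt{\lambda/t_j}\,v_j$ satisfy \eqref{ortho} and give equality throughout. Finally, $\log(1+e^x)\ge sx+H(s)$ for $s\in[0,1]$, with equality only at $s=e^x/(1+e^x)$. Taking $x=x_j+\log\lambda$ and summing over $j$ gives \eqref{entropy}.
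\end{proof}

The last lemma is a one-dimensional case of the above-tangent form of Pr\'ekopa's inequality, due to Cordero-Erausquin and Klartag \cite{CK}. We include a proof with the equality case.

\begin{lemma}\label{tangent}
For $\phi,\psi\in\cV$,
\[
\frac1{\kappa_j}\log\frac{Z_j(\psi)}{Z_j(\phi)}\le\int(\psi^*-\phi^*)\,d\mu_j(\phi).
\]
Equality implies $\psi=\phi(\cdot-b)+c$ for some $b,c\in\R$.
\end{lemma}

\begin{proof}
Drop the index $j$, and put $U=\kappa(\phi-ax)$ and $V=\kappa(\psi-ax)$. Let $X$ have density $e^{-U}/Z(\phi)$, and let $S$ be the increasing $C^1$ map for which $S(X)$ has density $e^{-V}/Z(\psi)$. Both densities are comparable to $e^{-\kappa(x_+-ax)}$, so $S(x)-x$ and $\log S'(x)$ are bounded. If $t=\phi'(x)$, then $\phi(x)=tx-\phi^*(t)$ and $\psi(S(x))\ge tS(x)-\psi^*(t)$. Therefore
\begin{align*}
\log\frac{Z(\psi)}{Z(\phi)}&=\log S'(x)+U(x)-V(S(x))\\
&\le\log S'(x)-U'(x)(S(x)-x)+\kappa(\psi^*-\phi^*)(t).
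\end{align*}
Integration by parts gives $\E\,U'(X)(S(X)-X)=\E(S'(X)-1)$. Take expectations and use $\log S'\le S'-1$. Equality forces $S'\equiv1$, so the two densities are translates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trad}]
(a) By Lemma \ref{simplex}, functions of the form \eqref{Fphi} satisfy \eqref{cons} for nonzero $y_j$ if and only if
\begin{equation}\label{cons2}
\sum_j\varphi_j(x_j)\ge\sum_j\big(t_jx_j+H(t_j)\big)\qquad(x\in\R^N,\ t\in\Delta).
\end{equation}
This is the same as \eqref{feas}, whether or not the $\varphi_j$ are convex. So $\sup\cJ\le\frac2\gamma\log C$ by \eqref{J}. Conversely, by Lemmas \ref{convex} and \ref{steiner} it is enough to test \eqref{main} on $F_j^{-\gamma}$, where the $F_j\sim1+|y|$ are radial and satisfy \eqref{cons}. For these $\varphi_j-x_+$ is bounded. Replacing $\varphi_j$ by $\varphi_j^{**}\le\varphi_j$, which lies in $\cV$, preserves \eqref{feas} and does not decrease $Z_j$. Hence $\sup\cJ=\frac2\gamma\log C$, and maximisers give optimisers.

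The substitution $\varphi_j\mapsto\varphi_j(\cdot-b)+c_j$ with $b=\sum c_j$ preserves both feasibility and $\cJ$. So along a maximising sequence we may assume $\varphi_j^*(0)=0$ for all $j$. At the vertices of $\Delta$, \eqref{feas} now gives $\varphi_j^*(1)\le0$, and thus $\varphi_j\ge x_+$. Each $Z_j(\varphi_j)$ is therefore bounded above, and consequently also bounded away from $0$. Since
\[
\max\{x_+,\ \varphi_j(0)-|x|\}\le\varphi_j(x)\le\varphi_j(0)+x_+,
\]
the numbers $\varphi_j(0)$ stay bounded. The Arzel\`a--Ascoli theorem, \eqref{cons2} and dominated convergence yield a maximiser.

(b) If $T$ exists and $\psi$ is feasible, Lemma \ref{tangent} gives
\begin{equation}\label{chain}
\cJ(\psi)-\cJ(\varphi)\le\E\sum_j(\psi_j^*-\varphi_j^*)(T_j)=\E\sum_j(\psi_j^*+H)(T_j)\le0.
\end{equation}
The converse is a duality argument. Let $\varphi$ be a maximiser. The compact set $\Sigma_\varphi$ is nonempty, for otherwise we could lower $\varphi_1$ by a constant. Given $g_j\in C[0,1]$ and $\varepsilon>0$, put
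\[
\varphi_{j,\varepsilon}(x)=\max_{0\le t\le1}\big(tx-\varphi_j^*(t)-\varepsilon g_j(t)\big),\qquad
c_\varepsilon=\max_{t\in\Delta}\sum_j(\varphi_j^*+H+\varepsilon g_j)(t_j).
\]
As $\varepsilon\to0$, the quotient $(\varphi_{j,\varepsilon}-\varphi_j)/\varepsilon$ is uniformly bounded and tends to $-g_j(\varphi_j')$ wherever $\varphi_j'$ exists. Hence
\[
\cJ\big((\varphi_{j,\varepsilon})_j\big)=\cJ(\varphi)+\varepsilon\sum_j\int g_j\,d\mu_j(\varphi_j)+o(\varepsilon).
\]
By compactness, $c_\varepsilon=\varepsilon\max_{\Sigma_\varphi}\sum g_j(t_j)+o(\varepsilon)$. Since $\varphi_{j,\varepsilon}^*\le\varphi_j^*+\varepsilon g_j$, adding $c_\varepsilon$ to $\varphi_{1,\varepsilon}$ makes the tuple feasible, and it subtracts $c_\varepsilon$ from $\cJ$. So maximality gives
\[
\sum_j\int g_j\,d\mu_j(\varphi_j)\le\max_{t\in\Sigma_\varphi}\sum_jg_j(t_j).
\]
The tuples of marginals of probability measures on $\Sigma_\varphi$ form a weak$^*$ compact convex set. By the Hahn--Banach theorem it contains $(\mu_j(\varphi_j))_j$.

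(c) Let $\varphi$ and $\psi$ be maximisers, possibly equal, and take $T$ for $\varphi$ as in (b). Equality holds in \eqref{chain}. So $\psi_j=\varphi_j(\cdot-b_j)+c_j$, and $T\in\Sigma_\psi$ almost surely. Almost surely, too, each $T_j$ is a subgradient of $\varphi_j$ at some point. Thus there are $t\in\Sigma_\varphi\cap\Sigma_\psi$ and $x\in\R^N$ with $t_j\in\partial\varphi_j(x_j)$.

Equality holds in \eqref{cons2} at $(x,t)$. By Lemma \ref{simplex} this gives equality in \eqref{cons} at some points with $|y_j|=e^{-x_j/2}$. It also shows that $t$ is the maximising point in \eqref{entropy}, so $\log\frac{t_j}{1-t_j}-x_j$ does not depend on $j$. The same reasoning applies to $\psi$ at the points $x_j+b_j$. Hence the $b_j$ are all equal.
\end{proof}

\section{Optimisers for geometric inequalities}

Let $G=\mathrm{GL}_n(\R)$ if $k=n$, and let $G$ be the group of positive multiples of orthogonal matrices if $k<n$. If all the $f_j$ are composed with the same $L\in G$, both sides of \eqref{main} are multiplied by $|\det L|^{-k\gamma/n}$.

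\begin{theorem}\label{Topt}
Let $1\le k\le n$ and let the exponents be admissible. There are continuous radial functions $h_j\sim(1+|x|)^{-\gamma}$ such that the optimisers of \eqref{main} are exactly the tuples
\begin{equation}\label{orbit}
f_j(x)=c_j\,h_j\big(L(x-x_0)\big)\quad\text{a.e.},\qquad c_j>0,\ L\in G,\ x_0\in\R^n.
\end{equation}
\end{theorem}

We first show that each function in an optimiser has ellipsoidal symmetry, and then that the ellipsoids agree.

\begin{lemma}\label{ell}
Let $K_1,\dots,K_N$ be compatible, with $\prod\|F_{K_j}^{-\gamma}\|_{p_j}=C$. Then there are $b_j\in\R^n$ and positive definite matrices $M_j$ of determinant $1$ such that $F_{K_j}(b_j+M_jy)=F_{K_j}^\#(y)$.
\end{lemma}

\begin{proof}
We treat $j=1$ and write $F=F_{K_1}$. Fix a unit vector $e\in\R^n$, and identify it with $(e,0)$. By Lemma \ref{steiner} the bodies $S_eK_j$ are also extremal, so $S_eK_1$ cannot be enlarged. That is,
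\begin{equation}\label{sat}
\|z\|_{S_eK_1}=\max\{|\Lambda(z,z_2,\dots,z_N)|:z_j\in S_eK_j\}.
\end{equation}
Write $K_1=\{z'+se:z'\in P,\ |s-\zeta(z')|\le w(z')\}$, where $P$ is the projection of $K_1$ to $e^\perp$. The functions $w\pm\zeta$ are concave, so $\zeta$ and $w$ are locally Lipschitz in the interior of $P$.

We claim that $\zeta$ is positively homogeneous of degree one there. Let $z'$ be an interior point for which
\[
\delta(\lambda)=\zeta(\lambda z')-\lambda\zeta(z')\quad\text{and}\quad\eta(\lambda)=w(\lambda z')-\lambda w(z')
\]
are differentiable at $\lambda=1$. Put $z_1'=z'$ and $s_1=w(z')$. By \eqref{sat} there are $z_j'+s_je\in S_eK_j$, $j\ge2$, such that, in the notation of \eqref{par},
\[
|A_0|^2+|Y|^2=1,\qquad\text{where }Y=\sum_js_jA_j.
\]
Then \eqref{par} gives $\sum\zeta_jA_j=0$. Now evaluate $\Lambda$ at $\lambda z'+(\zeta\pm w)(\lambda z')e\in K_1$ and $z_j'+(\zeta_j\pm s_j)e\in K_j$, $j\ge2$. Replacing $z'$ by $\lambda z'$ leaves $A_1$ unchanged and multiplies $A_0,A_2,\dots,A_N$ by $\lambda$. So for $\lambda$ near $1$,
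\[
\lambda^2|A_0|^2+\big|\lambda Y+(\eta(\lambda)\pm\delta(\lambda))A_1\big|^2\le1,
\]
with equality at $\lambda=1$. Differentiating there gives $1+(\eta'(1)\pm\delta'(1))\langle Y,A_1\rangle=0$ for both signs, whence $\delta'(1)=0$. This holds at almost every point of each ray in the interior of $P$, and the claim follows.

Extend $\zeta$ to $e^\perp$ by homogeneity. For $y\in\R^n$ orthogonal to $e$, each nonempty interval $\{s:F(y+se)<u\}$ has midpoint $u\,\zeta((y,1)/u)=\zeta(y,1)$. Hence, with $\bar y=y+\zeta(y,1)e$,
\begin{equation}\label{refl}
F(\bar y+se)=F(\bar y-se)\qquad(s\in\R).
\end{equation}

Suppose now that the norm $\|(\cdot,0)\|_{K_1}$ on $\R^n$ is differentiable at $e$, with gradient $\xi$. This is true for a dense set of unit vectors, and $\xi\cdot e>0$. The subdifferential of $\|\cdot\|_{K_1}$ at $e$ has the form $\{\xi\}\times[\tau_-,\tau_+]$. As $s\to+\infty$,
\[
F(\bar y\pm se)=\|se\pm(\bar y,1)\|_{K_1}=s\|e\|_{K_1}\pm(\xi\cdot\bar y+\tau_\pm)+o(1).
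\]
By \eqref{refl}, $\xi\cdot\bar y=-(\tau_++\tau_-)/2$. So $\bar y$ is an affine function of $y$, and \eqref{refl} says that $F$ is invariant under an affine reflection along $e$.

We finish by the classical argument for ellipsoids. These reflections preserve the John ellipsoid of $\{F\le1+\min F\}$. Choose $b_1,M_1$ so that $y\mapsto b_1+M_1y$ maps a centred ball onto it. In the new coordinates the reflections are orthogonal and their directions are dense. They generate a dense subgroup of $\mathrm O(n)$, so $F(b_1+M_1y)$ is radial. It is also convex and equimeasurable with $F$, so it equals $F^\#$.
\end{proof}

We recall the mixed discriminant of $k\times k$ matrices,
\[
\mathcal D(P_1,\dots,P_k)=\frac1{k!}\sum_{\pi}\operatorname{sgn}\pi\,[P_1e_{\pi(1)},\dots,P_ke_{\pi(k)}].
\]
For positive definite $P_i$, Aleksandrov's inequality and its equality case \cite[\S5.5]{Sch} give
\begin{equation}\label{alex}
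\mathcal D(P_1,\dots,P_k)\ge\prod_i(\det P_i)^{1/k},
\end{equation}
with equality only if the $P_i$ are proportional.

\begin{lemma}\label{same}
Let $r_j>0$, $b_j\in\R^n$, and let $M_j$ be positive definite with determinant $1$. Suppose that $\det(b_1+M_1y_1,\dots,b_N+M_Ny_N)\le D(r)$ whenever $|y_j|\le r_j$. Then all $b_j$ are equal and all $M_j$ are equal. If $k<n$, then $M_j=I$.
\end{lemma}

\begin{proof}
For $v_i,y_i\in\R^k$ and the Haar probability measure on $\mathrm O(k)$,
\begin{equation}\label{avg}
\int\det O\,[v_1+P_1Oy_1,\dots,v_k+P_kOy_k]\,dO=\mathcal D(P_1,\dots,P_k)\,[y_1,\dots,y_k].
\end{equation}
Indeed, the left side is affine in each $y_i$. It changes sign when a reflection is applied to all the $y_i$, so it vanishes when they are dependent. Thus it is a multiple of $[y_1,\dots,y_k]$, and by homogeneity it does not depend on the $v_i$. Taking $v_i=0$, $y_i=e_{\pi(i)}$ and averaging over $\pi$ with signs identifies the multiple.

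Now take $y_j\in\R^k$ and $t_j$ as in \eqref{ortho}, and let $d(y)=\sum_j(-1)^{j-1}[y_i]_{i\ne j}$ be the signed version of $\det(y_1,\dots,y_N)$ in $\R^k$. The $t_j$ are the barycentric coordinates of $0$, so the $j$-th term is $t_jd(y)$. Let $V:\R^k\to\R^n$ be a linear isometry, $P_j=V^{\mathsf T}M_jV$ and $v_j=V^{\mathsf T}b_j$. Projection does not increase volumes, so the hypothesis gives
\begin{equation}\label{proj}
\big|d\big((v_j+P_jOy_j)_j\big)\big|\le D(r)=|d(y)|\qquad(O\in\mathrm O(k)).
\end{equation}
Averaging the signed quantity against $\det O$ and using \eqref{avg}, we get
\begin{equation}\label{md}
\sum_jt_j\,\mathcal D\big((P_i)_{i\ne j}\big)\le1.
\end{equation}

If $k=n\ge2$, take $V=I$. By \eqref{alex} and \eqref{md}, any $k$ of the $M_j$ are proportional, so they are all equal. If $k=n=1$, then $M_j=1$.

If $k<n$, then \eqref{alex}, \eqref{md} and the arithmetic-geometric mean inequality give $\sum_j(1-t_j)\log\det P_j\le0$ for every $V$. Jensen's inequality in an eigenbasis of $P_j$ gives
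\[
\log\det P_j\ge\operatorname{tr}\big(V^{\mathsf T}(\log M_j)V\big),
\]
with equality only if the range of $V$ is invariant under $M_j$. The average of the right side over $V$ is $\frac kn\log\det M_j=0$. By continuity equality holds for all $V$ and $j$. So every $k$-dimensional subspace is invariant under $M_j$, and $M_j=I$.

After a common linear map when $k=n$, we may now assume $M_j=I$ in all cases. If $k=1$, the hypothesis reads $r_1+r_2+|b_1-b_2|\le r_1+r_2$, so $b_1=b_2$. Let $k\ge2$. Equality holds in \eqref{md}, hence in \eqref{proj} for all $O$, and in particular for $O=I$. Therefore $y_j$ maximises, over $y\in\R^k$ with $|y|\le r_j$, the distance from $v_j+y$ to the hyperplane through the other points $v_i+y_i$. So $y_j$ is normal to that hyperplane. For distinct $i,j,l$ we have $y_j\cdot(y_i-y_l)=0$ by \eqref{ortho}, and hence $Vy_j\cdot(b_i-b_l)=0$. Since $V$ is arbitrary, $b_i=b_l$.
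\end{proof}

\begin{proof}[Proof of Theorem \ref{Topt}]
Let $h_j=F_j^{-\gamma}$ come from a maximiser in Theorem \ref{Trad}. Each $F_j$ is nondecreasing in $|y|$ and comparable to $1+|y|$, so it extends continuously to the origin. By invariance, all the tuples \eqref{orbit} are optimisers.

Conversely, take an optimiser $(f_j)$ and normalise the supremum to be $1$. By Lemma \ref{convex}, $f_j=F_{K_j}^{-\gamma}$ almost everywhere, for compatible bodies to which Lemma \ref{ell} applies. The continuous functions $F_{K_j}^\#$ satisfy \eqref{cons} by Lemma \ref{steiner}. Write them in the form \eqref{Fphi}. Then $\varphi_j=\varphi_j^{**}$, since otherwise $(\varphi_j^{**})_j$ would be feasible with $\cJ>\frac2\gamma\log C$. So $\varphi$ is a maximiser.

By Theorem \ref{Trad}(c), the functions $(F_{K_j}^\#)^{-\gamma}$ are multiples of the $h_j$ after a common dilation, and $\prod F_{K_j}^\#(r_j)=D(r)$ for some $r_j>0$. The last identity and \eqref{cons} for the $F_{K_j}$ show that the $b_j,M_j$ of Lemma \ref{ell} satisfy the hypothesis of Lemma \ref{same}. This gives \eqref{orbit}.
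\end{proof}

\section{Best constants for geometric inequalities}

For $s>0$ let $\sigma_s(x)=s\log(1+e^{x/s})\in\cV$. Under \eqref{Fphi} it corresponds to $(1+|y|^{2/s})^{s/2}$. Write $\Be(\alpha,\beta)$ for the law on $[0,1]$ with density proportional to $t^{\alpha-1}(1-t)^{\beta-1}$. The substitution $x=s\log\frac t{1-t}$ gives
\begin{equation}\label{sigma}
\sigma_s^*=-sH,\qquad \mu_j(\sigma_s)=\Be(s\kappa_ja_j,\,sm),\qquad Z_j(\sigma_s)=s\,B(s\kappa_ja_j,\,sm).
\end{equation}

\medskip\noindent{\it 1. The bilinear inequality}

\begin{theorem}\label{Tbil}
Let $n\ge1$, $0<p,q<\infty$ and $\theta=q/(p+q)$. The best constant in \eqref{bil} is
\[
C=\theta^{1/p}(1-\theta)^{1/q}\Big(|\mathbb S^{n-1}|\,B\big(n\theta,n(1-\theta)\big)\Big)^{\frac1p+\frac1q}.
\]
The optimisers are exactly the pairs
\[
f(x)=c_1\big(1+|\lambda(x-x_0)|^{1+\frac pq}\big)^{-\frac np},\qquad
g(x)=c_2\big(1+|\lambda(x-x_0)|^{1+\frac qp}\big)^{-\frac nq},
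\]
with $c_1,c_2,\lambda>0$ and $x_0\in\R^n$.
\end{theorem}

\begin{proof}
Here $a_1=1-\theta$ and $a_2=\theta$. Take $\varphi=(\sigma_{2\theta},\sigma_{2(1-\theta)})$. Since $H(t)=H(1-t)$, this pair is feasible and $\Sigma_\varphi=\Delta$. By \eqref{sigma} the two laws are $\Be(n(1-\theta),n\theta)$ and $\Be(n\theta,n(1-\theta))$. They are the marginals of a vector $(T_1,1-T_1)$. So $\varphi$ is a maximiser by Theorem \ref{Trad}(b). Now \eqref{J} and \eqref{sigma} give $C$, and Theorem \ref{Topt} gives the optimisers.
\end{proof}

\medskip\noindent{\it 2. The multilinear inequality}

\begin{theorem}\label{Tmult}
Let $2\le k\le n$ and let the exponents be admissible. The best constant in \eqref{main} equals the number $C_0$ in \eqref{C0} if and only if $\gamma p_j\le2n$ for all $j$. In that case the optimisers are exactly
\[
f_j(x)=c_j\big(1+|L(x-x_0)|^2\big)^{-\gamma/2},\qquad c_j>0,\ L\in G,\ x_0\in\R^n.
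\]
\end{theorem}

Distributions on $\R$ are called \emph{jointly mixable} if they are the marginals of a random vector whose coordinates have constant sum. We quote the following result of B.~Wang and R.~Wang.

\begin{lemma}[{\cite[Theorem 3.2]{WW}}]\label{WW}
For $1\le j\le N$, let $\nu_j$ be a probability distribution with mean $a_j$ and a nonincreasing density on its support $[l_j,r_j]$. If $\sum_i(a_i-l_i)\ge r_j-l_j$ for every $j$, then $\nu_1,\dots,\nu_N$ are jointly mixable.
\end{lemma}

The beta densities we meet need not be monotone. We will cut each of them into monotone pieces with a common mean, and then match the pieces so that Lemma \ref{WW} applies.

\begin{lemma}\label{beta}
Let $m\ge1$, $0<a_j<1$ and $\sum_{j=1}^Na_j=1$. The distributions
\[
\Be\Big(\frac{ma_j}{1-a_j},\,m\Big),\qquad 1\le j\le N,
\]
are the marginals of a random vector $T\in\Delta$ if and only if $a_j\le\frac12$ for all $j$.
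\end{lemma}

\begin{proof}
If $T$ exists and $i\ne j$, then $T_i>1-\varepsilon$ implies $T_j<\varepsilon$. As $\varepsilon\to0$, these events have probabilities comparable to $\varepsilon^m$ and $\varepsilon^{ma_j/(1-a_j)}$. So $a_j\le\frac12$.

For the converse, note that the tuples of marginals of probability measures on $\Delta$ form a weak$^*$ compact convex set $\mathcal M$. Hence we may assume $m>1$, and obtain $m=1$ as a limit.

\smallskip\noindent\emph{Step 1: the pieces.} Fix $0<a\le\frac12$, and put
\[
\beta=\frac a{1-a}\le1,\qquad v(t)=\Big(\frac ta\Big)^\beta\,\frac{1-t}{1-a}.
\]
Then
\begin{equation}\label{vprime}
v'(t)=\frac{1+\beta}{a^\beta(1-a)}\,(a-t)\,t^{\beta-1}.
\end{equation}
So $v$ increases from $0$ to $1$ on $[0,a]$ and decreases to $0$ on $[a,1]$. For $0<u<1$ write $\{v\ge u\}=[l,r]$ and $M=r^\beta-l^\beta$. Let $\nu_{a,u}$ have the nonincreasing density $\beta t^{\beta-1}/M$ on $[l,r]$. By \eqref{vprime} and $v(l)=v(r)$, its mean is $a$. The density of $\Be(m\beta,m)$ is proportional to
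\[
t^{\beta-1}v(t)^{m-1}=(m-1)\int_0^1u^{m-2}\,t^{\beta-1}\mathbf 1_{\{v(t)\ge u\}}\,du.
\]
Thus $\Be(m\beta,m)=\E\,\nu_{a,U}$, where $U$ has density proportional to $u^{m-2}M(u)$ on $(0,1)$.

\smallskip\noindent\emph{Step 2: the endpoints.} Write $l=a(1-x)$ and $r=a+(1-a)z$. Then $x=x(u)$ and $z=z(u)$ are decreasing bijections of $(0,1)$, and
\[
u=(1-x)^\beta(1+\beta x)=(1+z/\beta)^\beta(1-z).
\]
We claim that
\begin{equation}\label{skew}
z(1-x)\le\beta x(1-z).
\end{equation}
Put $t=ae^s/(1-a+ae^s)$. Then $v=e^{-(1+\beta)Q(s)}$, where $Q(s)=\log(1-a+ae^s)-as$. We have $Q(0)=Q'(0)=0$ and $Q''(s)=\frac14\cosh^{-2}\frac{s+\log\beta}2$. Since $\beta\le1$, it follows that $Q(s)\ge Q(-s)$ for $s\ge0$. So the value of $s$ at $t=r$ is at most the value of $-s$ at $t=l$. That is,
\[
\frac{1+z/\beta}{1-z}\le\frac{1+\beta x}{1-x},
\]
which rearranges to \eqref{skew}.

Direct differentiation gives
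\begin{equation}\label{du}
-\frac{d\log u}{dx}=\frac{\beta(1+\beta)x}{(1-x)(1+\beta x)},\qquad
-\frac{d\log u}{dz}=\frac{(1+\beta)z}{(1-z)(\beta+z)}.
\end{equation}
From $v(l)=v(r)=u$ and \eqref{vprime} we also get
\[
M=\frac{a^\beta(1-a)\,u\,(r-l)}{(1-r)(1-l)},\qquad
-\frac{dM}{du}=\frac{a^{\beta+1}(1-a)(r-l)}{(r-a)(a-l)}.
\]
Hence $-\frac{d\log M}{d\log u}=\frac{(1-z)(1+\beta x)}{(1+\beta)xz}$. Combining this with \eqref{du} and \eqref{skew},
\begin{equation}\label{dM}
\frac{d\log M}{dx}=\frac{\beta(1-z)}{z(1-x)}\ge\frac1x,\qquad
\frac{d\log M}{dz}=\frac{1+\beta x}{x(\beta+z)}\le\frac1z.
\end{equation}

\smallskip\noindent\emph{Step 3: a comparison independent of $a$.} Let $W$ have density proportional to $w^2(1-w^2)^{m-2}$ on $(0,1)$. By \eqref{du}, the densities of $x(U)$ and $z(U)$, divided by the density of $W$, are constant multiples of
\[
\Big(\frac u{1-x^2}\Big)^{m-1}\cdot\frac Mx\cdot\frac{1+x}{1+\beta x}
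\qquad\text{and}\qquad
\Big(\frac u{1-z^2}\Big)^{m-1}\cdot\frac Mz\cdot\frac{1+z}{\beta+z}.
\]
The three factors on the left are nondecreasing in $x$, and the three on the right are nonincreasing in $z$. For the last factors this holds because $\beta\le1$. For the middle ones it is \eqref{dM}. For the first ones, \eqref{du} gives
\begin{align*}
\frac d{dx}\log\frac u{1-x^2}&=\frac x{1-x}\Big(\frac2{1+x}-\frac{\beta(1+\beta)}{1+\beta x}\Big)\ge0,\\
\frac d{dz}\log\frac u{1-z^2}&=-\frac{(1-\beta)z}{(1+z)(\beta+z)}\le0.
\end{align*}
A monotone ratio of densities implies stochastic ordering. So for every $0<\xi<1$ the $\xi$-quantile of $z(U)$ is at most that of $W$, which is at most that of $x(U)$.

\smallskip\noindent\emph{Step 4: matching the pieces.} Fix $\xi$, and let $w$ be the $\xi$-quantile of $W$. For $a=a_j$, let $u_j(\xi)$ be the $(1-\xi)$-quantile of $U$, and let $l_j,r_j,x_j,z_j$ be the corresponding values of $l,r,x,z$. Step 3 gives $z_j\le w\le x_i$ for all $i,j$. Therefore
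\[
r_j-a_j=(1-a_j)z_j\le\sum_{i\ne j}a_ix_i=\sum_{i\ne j}(a_i-l_i).
\]
By Lemma \ref{WW} the distributions $\nu_{a_j,u_j(\xi)}$ are jointly mixable. Their means add up to $1$, so this tuple lies in $\mathcal M$. Its average over $\xi\in(0,1)$ also lies in $\mathcal M$, and by Step 1 this average is the required tuple of beta distributions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmult}]
The tuple $\varphi=(\sigma_1,\dots,\sigma_1)$ corresponds to $f_j=h$. By \eqref{sigma} it is feasible, $\Sigma_\varphi=\Delta$, and $\mu_j(\sigma_1)=\Be(ma_j/(1-a_j),m)$. By Theorem \ref{Trad}, $C=C_0$ if and only if these laws are the marginals of a random vector in $\Delta$. Since $m=n/2\ge1$, Lemma \ref{beta} shows that this happens exactly when all $a_j\le\frac12$. Theorem \ref{Topt} then gives the optimisers.
\end{proof}

The next theorem shows that $C_0$ stays close to the best constant in the whole admissible range, although both blow up as some $\gamma p_j$ decreases to $n$.

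\begin{theorem}\label{Tbound}
Let $1\le k\le n$, let the exponents be admissible, and let $\bar p$ be the harmonic mean of the $p_j$. Then
\[
C_0\le C\le C_0\prod_j\Big(\frac{\bar p}{p_j}\Big)^{\frac1{2p_j}}\le e^{\gamma/(2n)}\,C_0.
\]
\end{theorem}

\begin{proof}
Put $s_j=\bar p/p_j$ and $\kappa=\gamma\bar p/2$, so that $\sum s_j=N$ and $s_j\kappa_j=\kappa$. Let $T\in\Delta$ have the Dirichlet distribution with parameters $\kappa a_j$. By \eqref{sigma}, $T_j$ has law $\mu_j(\sigma_{s_j})$. Lemma \ref{tangent} and \eqref{feas} give, for every feasible $\psi$,
\[
\cJ(\psi)\le\sum_j\frac1{\kappa_j}\log\big(\omega Z_j(\sigma_{s_j})\big)+\sum_j(s_j-1)\,\E H(T_j).
\]
Let $\Psi_j(u)=\log\big(u\,B(ua_j,u(1-a_j))\big)$. The identity
\[
\E\,T_j\log T_j=a_j\big((\log\Gamma)'(\kappa a_j+1)-(\log\Gamma)'(\kappa+1)\big)
\]
and its analogue for $1-T_j$ give $\E H(T_j)=-\Psi_j'(\kappa)$. Subtracting $\cJ(\sigma_1,\dots,\sigma_1)$, we obtain
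\begin{equation}\label{breg}
\frac2\gamma\log\frac C{C_0}\le\sum_j\frac1{\kappa_j}\Big(\Psi_j(\kappa)+(\kappa_j-\kappa)\Psi_j'(\kappa)-\Psi_j(\kappa_j)\Big).
\end{equation}

Recall that $(\log\Gamma)''(u)=\int_0^\infty\rho(s)e^{-us}ds$, where $\rho(s)=s/(1-e^{-s})$ is convex. Two integrations by parts show that
\[
\eta(u):=u^2(\log\Gamma)''(u)-u=\frac12+\int_0^\infty\rho''(s)e^{-us}\,ds.
\]
So $\eta$ is decreasing and at least $\frac12$. Hence
\[
u^2\Psi_j''(u)=\eta(ua_j)+\eta(u(1-a_j))-\eta(u)-1\ge-\tfrac12,
\]
which means that $\Psi_j(u)-\frac12\log u$ is convex. The $j$-th term in \eqref{breg} is therefore at most $\frac{\log s_j}{2\kappa_j}+\frac{1-s_j}{2\kappa}$. Summing gives the middle inequality. The last one follows from $s_j=N(1-a_j)/k<1+1/k$ and $\sum1/p_j=k\gamma/n$.
\end{proof}

Finally, let $\mathbb H^n=\{q\in\R^{n+1}:q_{n+1}^2-q_1^2-\dots-q_n^2=1\}$, with hyperbolic volume on both sheets. Chen \cite[Theorem 4.11]{C1} proved the following inequality and asked for its best constant and optimisers.

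\begin{corollary}\label{hyp}
For $0<p<\infty$, the constant in
\[
\prod_{j=1}^{n+1}\|g_j\|_{L^p(\mathbb H^n)}\le|\mathbb S^n|^{\frac{n+1}p}\sup_{q^j\in\mathbb H^n}\prod_{j=1}^{n+1}g_j(q^j)\,\big|[q^1,\dots,q^{n+1}]\big|^{\frac{n+1}p}
\]
is best possible, and there are no optimisers.
\end{corollary}

\begin{proof}
Replacing $g_j(q)$ by $\max\{g_j(q),g_j(-q)\}$ preserves the supremum and does not decrease the norms. So we may assume that the $g_j$ are even. As in \cite{C1}, put $q=(y,1)/\sqrt{1-|y|^2}$ and $f_j(y)=(1-|y|^2)^{-\frac{n+1}{2p}}g_j(q)$ for $|y|<1$. The inequality becomes \eqref{main} with $k=n$, $p_j=p$ and constant $C=C_0=(|\mathbb S^n|/2)^{(n+1)/p}$, restricted to functions supported in the unit ball. The functions $h(y/\varepsilon)\mathbf 1_{\{|y|<1\}}$ with $\varepsilon\to0$ show that this restriction does not lower the best constant. Equality is impossible, because by Theorem \ref{Topt} optimisers are positive almost everywhere on $\R^n$.
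\end{proof}

\noindent{\bf Question.} Suppose that $k\ge2$ and that $\gamma p_j>2n$ for some $j$; there can be only one such $j$. The optimiser is then unique up to symmetries, and it is not $(h,\dots,h)$. Can it, or the constant $C$, be written in closed form?

\begin{thebibliography}{99}

\bibitem{C1} T. Chen, On a geometric inequality related to fractional integration, J. Fourier Anal. Appl. 24 (2018), 321--368; arXiv:1606.05206.

\bibitem{C2} T. Chen, On some determinant and matrix inequalities with a geometrical flavour, Trans. Amer. Math. Soc. 370 (2018), 5179--5208.

\bibitem{CK} D. Cordero-Erausquin and B. Klartag, Moment measures, J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{FM} M. Fradelizi and M. Meyer, Some functional forms of Blaschke--Santal\'o inequality, Math. Z. 256 (2007), 379--395.

\bibitem{GMP} D. Galicer, M. Merzbacher and D. Pinasco, Sharp determinant inequalities and the Schatten trace class, arXiv:2612.31270.

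\bibitem{Ge} L. Gerber, The orthocentric simplex as an extreme simplex, Pacific J. Math. 56 (1975), 97--111.

\bibitem{Gr} P. T. Gressman, On multilinear determinant functionals, Proc. Amer. Math. Soc. 139 (2011), 2473--2484.

\bibitem{KLR} A. V. Kolesnikov, G. V. Livshyts and L. Rotem, Blaschke--Santal\'o inequalities with respect to costs, arXiv:2610.19085.

\bibitem{KW} A. V. Kolesnikov and E. M. Werner, Blaschke--Santal\'o inequality for many functions and geodesic barycenters of measures, Adv. Math. 396 (2022), 108110.

\bibitem{Ma} A. M. Macbeath, An extremal property of the hypersphere, Proc. Cambridge Philos. Soc. 47 (1951), 245--247.

\bibitem{Sch} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, second edition, Cambridge University Press, 2014.

\bibitem{WW} B. Wang and R. Wang, Joint mixability, Math. Oper. Res. 41 (2016), 808--826.

\end{thebibliography}

\end{document}
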